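# Equilibrium states of suspension flows up to logarithmic distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iommi, Jordan and Todd proved uniqueness, and characterised existence, of equilibrium states for locally Hölder suspension flows over countable Markov shifts whose roof may approach zero. We prove uniqueness when the distortion along loops of duration $t$ is at most $\log t+O(1)$, and show that it can fail at $\log t+(1+\varepsilon)\log\log t$. We also give a necessary and sufficient condition for existence. It reduces to positive recurrence when the distortion is bounded, but not in general. The uniqueness theorem is new in discrete time as well.

## 1. Introduction

### Setting

Let $(\Sigma,\sigma)$ be a topologically transitive one-sided Markov shift on a finite or countable alphabet. Let $\tau:\Sigma\to(0,\infty)$ be continuous, with $\sum_{i\ge0}\tau(\sigma^ix)=\infty$ for every $x$. We do not assume $\inf\tau>0$. Let $\Phi$ be the suspension semi-flow on
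$$Y=\{(x,t):0\le t\le\tau(x)\}/\big((x,\tau(x))\sim(\sigma x,0)\big).$$
For continuous $g:Y\to\mathbb R$ put
$$\Delta_g(x)=\int_0^{\tau(x)}g(x,t)\,dt,\qquad P=\sup_\mu\Big(h(\mu)+\int g\,d\mu\Big).$$
The supremum is over invariant probability measures for which $g^-=\max(-g,0)$ is integrable. A measure attaining it is an *equilibrium state*. Throughout we assume $P<\infty$ and write
$$\psi=\Delta_g-P\tau .$$
Birkhoff sums are denoted $S_nf$, and $\operatorname{var}_nf$ is the supremum of the oscillations of $f$ on $n$-cylinders.

### Previous results

Iommi, Jordan and Todd [IJT, Theorems 3.4 and 3.5] take $\Sigma$ mixing and $\tau,\Delta_g$ locally Hölder. They prove that there is at most one equilibrium state. For flows of finite entropy, they show that one exists exactly when $\psi$ has zero pressure, is recurrent, and has a Ruelle–Perron–Frobenius measure that integrates $\tau$.

The strongest related results that I know are the following.

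* For countable Markov shifts in discrete time, uniqueness holds under summable variations (Buzzi–Sarig [BS]) and under the Walters condition (Daon [D]). Both imply bounded distortion.
* Climenhaga, Thompson and Wang [CTW] prove existence and uniqueness for flows on locally compact spaces with expansivity and specification. They assume bounded distortion (the Bowen property), strong positive recurrence, finite entropy and $\sup g<\infty$.
* Velozo [V] proves that strong positive recurrence suffices for existence when $g$ is bounded, $\inf\tau>0$, the entropy is finite, and $\tau,\Delta_g$ are uniformly continuous with finite second variation.
* For *compact* expansive systems with non-uniform specification, Pavlov [P] proves uniqueness when the distortion and the gap size are $o(\log n)$ along a subsequence.
* For *finite* alphabets, Berbee [B] proves uniqueness of the one-sided Gibbs measure when $\sum_n\exp(-\sum_{k\le n}\operatorname{var}_k\phi)=\infty$; see also [JOP].

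### New results

**Definition.** A *distortion bound* for $f:\Sigma\to\mathbb R$ at a symbol $a$ is a nondecreasing concave function $D:[0,\infty)\to[0,\infty)$ such that
$$|S_nf(x)-S_nf(y)|\le D(S_n\tau(x))$$
whenever $x_0\cdots x_n=y_0\cdots y_n$ and $x_0=x_n=a$.

Thus distortion is measured only on loops, and against flow time. No uniformity in $a$ is required. If $\sum_{k\ge2}\operatorname{var}_kf<\infty$, then $f$ has a constant distortion bound.

**Theorem 1 (uniqueness).** *Suppose that at every symbol $\psi$ has a distortion bound satisfying*
$$\lim_{T\to\infty}\int_T^{T\log T}e^{-D(t)}\,dt=\infty. \tag{Log}$$
*Then $g$ has at most one equilibrium state. If it exists, it is ergodic and fully supported.*

Condition (Log) holds for $D(t)=\log(1+t)+C$. It therefore holds if $\inf\tau>0$ and $\sum_{k=2}^n\operatorname{var}_k\psi\le\log n+C$. Taking $\tau=1$ and $g(x,t)=6t(1-t)\phi(x)$ gives the following.

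**Corollary.** *On a transitive countable Markov shift, a potential $\phi$ of finite pressure with $\sum_{k=2}^n\operatorname{var}_k\phi\le\log n+C$ for all $n$ has at most one equilibrium state.*

To state the existence criterion, call a cylinder $U\subset\Sigma$ a *section* if $\inf_U\tau>0$. Every point lies in a section. A measure $\mu$ *charges* $U$ if $\mu\{(x,t):x\in U\}>0$.

The first return map to $U$ is a full shift on the countable set $\mathcal A$ of first-return words. Each $w\in\mathcal A^n$ determines a closed orbit of $\Phi$ making $n$ returns to $U$. Let $T(w)$ be its length and $I(w)$ the integral of $g-P$ along it. For $L\le\infty$ put
$$Z_n(L)=\sum_{w\in\mathcal A^n,\ T(w)\le Ln}e^{I(w)},\qquad m_{n,L}=\frac1{Z_n(L)}\sum_{w\in\mathcal A^n,\ T(w)\le Ln}e^{I(w)}\delta_{w^\infty},$$
where $w^\infty\in\mathcal A^{\mathbb Z}$ is the periodic sequence. Our criterion says that closed orbits returning to $U$ with a definite frequency carry the full pressure:
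$$\limsup_{n\to\infty}\tfrac1n\log Z_n(L)\ge0\quad\text{for some }L<\infty. \tag{Rec}$$

**Theorem 2 (existence).** *Let $U\subset[a]$ be a section. Suppose that at $a$ the roof has some distortion bound, and that $\psi$ has a distortion bound $D(t)=o(t)$.*

*(a) If some equilibrium state charges $U$, then (Rec) holds. The converse is true if $\inf g>-\infty$, or if $\sup g<\infty$ and $\Phi$ has finite entropy.*

*(b) Assume also the hypothesis of Theorem 1. If (Rec) holds, then for all large finite $L$ the measures $m_{n,L}$ converge weakly to a limit independent of $L$. This limit suspends to a $\Phi$-invariant probability measure $\mu_g$. An equilibrium state exists if and only if (Rec) holds and $g^-\in L^1(\mu_g)$, and it then equals $\mu_g$.*

*(c) If $D$ is constant, then (Rec) is equivalent to positive recurrence:*
$$\sum_{n}Z_n(\infty)=\infty\quad\text{and}\quad\sum_{\alpha\in\mathcal A}T(\alpha)e^{I(\alpha)}<\infty. \tag{PR}$$

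For locally Hölder data, (PR) is the criterion of [IJT, §§3, 5], where integrability of $g$ is left implicit. Parts (b) and (c) need neither mixing nor finite entropy.

**Theorem 3 (optimality).** *Let $v_n\downarrow0$.*

*(a) If $\sum_ne^{-(v_1+\dots+v_n)}<\infty$, there is a roof on the full 4-shift, with $\operatorname{var}_n\tau\le v_n$ for $n\ge2$, whose flow has entropy 1 and two ergodic measures of maximal entropy.*

*(b) If merely $\sum_nv_n=\infty$, the same is true on some mixing countable Markov shift, with a roof that may approach zero.*

*(c) For every $\varepsilon>0$ there is an example satisfying the hypotheses of Theorem 2(b), with $D(t)=\varepsilon\log(1+t)+C$, which has an equilibrium state although (PR) fails.*

In (a) and (b) we have $g=0$ and $\psi=-\tau$. Taking $v_n=\frac1n+\frac{1+\varepsilon}{n\log n}$ for $n\geq 2$ in (a) shows that Theorem 1 fails for
$$D(t)=\log(1+t)+(1+\varepsilon)\log\log(e+t)+C.$$
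So the coefficient 1 of the logarithm is optimal, both in Theorem 1 and in the Corollary. By (b), summability is the optimal condition on variations when arbitrary roofs are allowed. This is why distortion has to be measured in flow time. I do not know whether (Log) can be weakened to $\int^\infty e^{-D}=\infty$.

The proof of Theorem 1 is an entropy–energy argument in the tradition of Thouless and Simon–Sokal [SS]. We glue together orbit segments from two phases, and gain entropy from the choice of gluing times. At the critical coefficient we can afford only a bounded loss per gluing. Lemmas 4 and 6 provide this precision.

## 2. Reduction to a full shift

Fix a section $U=[u]\subset[a]$, and a distortion bound $D(t)=o(t)$ for $\psi$ at $a$. Note that (Log) implies $\int^\infty e^{-D}=\infty$, and hence $D(t)=o(t)$ by concavity.

The alphabet $\mathcal A$ consists of the nonempty words $\alpha$ such that $\alpha u$ is admissible and contains $u$ exactly twice, as a prefix and as a suffix. Concatenation identifies $\mathcal A^{\mathbb N}$ with the points of $U$ that return infinitely often. Let $X=\mathcal A^{\mathbb Z}$, with shift $\theta$. Let $\rho,\Psi:X\to\mathbb R$ be the sums of $\tau,\psi$ up to the first return. They are continuous, and $\inf\rho>0$. Moreover $T(w)=S_n\rho(w^\infty)$ and $I(w)=S_n\Psi(w^\infty)$.

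Let $Y_U$ be the invariant set of points whose orbits cross $U\times\{0\}$ infinitely often. By Poincaré recurrence, the countably many sets $Y_U$ cover $Y$ up to a set that is null for every invariant probability measure.

We use the classical results of Ambrose–Kakutani, Abramov and Kac (see [IJT, §§2, 4]). Invariant probability measures $\mu$ on $Y_U$ correspond bijectively to $\theta$-invariant probability measures $m$ with $\int\rho\,dm<\infty$. The natural extension of $\mu$ is the special flow over $m$ with roof $\rho$, and
$$h(\mu)=\frac{h(m)}{\int\rho\,dm},\qquad\int(g-P)\,d\mu=\frac{\int\Psi\,dm}{\int\rho\,dm}. \tag{1}$$
The second formula holds if $g$ is integrable or bounded on one side. An invariant $\mu$ charges $U$ exactly when $\mu(Y_U)>0$. Since entropy is affine, conditioning an equilibrium state on an invariant set of positive measure gives an equilibrium state.

Write $x|_n=x_0\cdots x_{n-1}$. For $w\in\mathcal A^n$ let $q(w)=\exp\inf_{[w]}S_n\Psi$. Then
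$$q(vw)\ge q(v)q(w),\qquad S_n\Psi(x)-D(S_n\rho(x))\le\log q(x|_n)\le S_n\Psi(x). \tag{2}$$

**Lemma 1.** *For every $n$, $\sum_{w\in\mathcal A^n}q(w)\le1$.*

*Proof.* Let $B\subset\mathcal A^n$ be finite and nonempty, and put $z=\sum_Bq$. Concatenate independent words of $B$ with law $q/z$, and average over $n$ shifts. The resulting invariant measure $m$ has compact support, so $g$ is integrable for its suspension. By (1) and (2),
$$0\ge h(m)+\int\Psi\,dm\ge\frac1n\sum_B\frac qz\Big(-\log\frac qz+\log q\Big)=\frac{\log z}n.\qquad\square$$

For a probability vector $\lambda$ and a positive sub-probability vector $p$ on a countable set, let $H(\lambda\|p)=\sum\lambda\log(\lambda/p)\in[0,\infty]$. This is convex and lower semicontinuous in $\lambda$. We also use three standard inequalities:
$$H(\lambda\|p)\ge\lambda(B)\log\frac1{p(B)}-\log2, \tag{3}$$
$$H(\lambda\|p_1\otimes\dots\otimes p_j)\ge\sum_iH(\lambda_i\|p_i)\quad\text{for the marginals }\lambda_i\text{ of }\lambda, \tag{4}$$
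$$H(t\lambda+(1-t)\lambda'\|p)\ge tH(\lambda\|p)-\log2. \tag{5}$$

For a $\theta$-invariant probability measure $m$ define
$$\kappa_n(m)=\sum_{w\in\mathcal A^n}m[w]\log\frac{m[w]}{q(w)},\qquad\mathcal G=\Big\{m:\int\rho\,dm<\infty,\ \kappa_n(m)=o(n)\Big\}.$$
The set $\mathcal G$ is convex. By (5), it is closed under conditioning on invariant sets of positive measure.

**Lemma 2.** *Let $m\in\mathcal G$, and let $J(x)=m(x_0\mid x_1,x_2,\dots)$. Then $F=\Psi-\log J$ is integrable and $\int F\,dm\ge0$.*

*Proof.* Let $q_1$ be the restriction of $q$ to $\mathcal A$, and let $\chi(x)=\Psi(x)-\log q(x_0)$. By (2), $0\le\chi\le D(\rho)$, so $\chi$ is integrable. For $0\le i\le\infty$ put
$$d_i=\int H\big(m(x_0=\cdot\mid x_1,\dots,x_i)\,\big\|\,q_1\big)\,dm.$$
The chain rule and (2) give
$$\sum_{i<n}d_i=\sum_{w\in\mathcal A^n}m[w]\log\frac{m[w]}{q_1^{\otimes n}(w)}\le\kappa_n(m)+n\int\chi\,dm.$$
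By martingale convergence, lower semicontinuity and Fatou's lemma,
$$\int\log\frac{J(x)}{q(x_0)}\,dm=d_\infty\le\liminf_id_i\le\int\chi\,dm.$$
The negative part of the integrand on the left is integrable, because $\int q(x_0)/J\,dm\le1$. Since $F=\chi-\log(J/q(x_0))$, the lemma follows. $\square$

**Lemma 3.** *Let $\mu$ correspond to $m$. Then $\mu$ is an equilibrium state if and only if $m\in\mathcal G$ and $g^-\in L^1(\mu)$. For $m\in\mathcal G$, this integrability is automatic if $\inf g>-\infty$, or if $\sup g<\infty$ and $h(\mu)<\infty$.*

*Proof.* Suppose $g^-\in L^1(\mu)$. Since $P<\infty$, we have $g\in L^1(\mu)$, so $\Psi\in L^1(m)$. By (2) and concavity of $D$,
$$\int\log q(x|_n)\,dm=n\int\Psi\,dm+o(n).$$
By Lemma 1 and Gibbs' inequality, the partition by $x_0$ has entropy at most $-\int\log q(x_0)\,dm<\infty$. Hence $\kappa_n(m)/n\to-h(m)-\int\Psi\,dm$. By (1), this limit vanishes exactly when $\mu$ is an equilibrium state.

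For the last assertion, the case $\inf g>-\infty$ is trivial. In the other case $h(m)<\infty$. Let $\xi_k$ be finite partitions increasing to the partition by $x_0$. Then
$$-\int\log J\,dm=\lim_kH_m(\xi_k\mid x_1,x_2,\dots)\le h(m).$$
Lemma 2 now gives $\Psi\in L^1(m)$. As $g$ is bounded above, (1) gives $\int g\,d\mu>-\infty$. $\square$

## 3. Uniqueness

The next lemma replaces the Gibbs property. It shows that words which begin and end in a prescribed set have large total weight. By stopping at return times to this set, we avoid needing any rate in the ergodic theorem.

For $G\subset X$ and $K\ge1$ let
$$W(G,K)=\{x|_n:\ n\ge K,\ x\in G\cap\theta^{-n}G\}.$$

**Lemma 4.** *Let $m\in\mathcal G$, and let $G,E$ be Borel sets with $m(G)\ge\frac12$. Let $N$ be a function on words with $0\le N(x|_n)\le S_n1_E(x)$ for all $x,n$. If $c\ge2\int\rho\,dm$, then*
$$\sum_{w\in W(G,K)}q(w)e^{-N(w)}\ge\frac12\sum_{k\ge K}\exp\big(-D(ck)-2k\,m(E)\big).$$

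*Proof.* Let $\tilde m\in\mathcal G$ be $m$ conditioned on $\tilde G=\bigcup_{n\in\mathbb Z}\theta^nG$. Take $J$ and $F$ from Lemma 2 applied to $\tilde m$. The product $J_n=\prod_{i<n}J\circ\theta^i$ is the conditional probability of $x|_n$ given $x_n,x_{n+1},\dots$. Therefore
$$\int\frac{\beta(x|_n)}{J_n(x)}\,d\tilde m\le\sum_{w\in\mathcal A^n}\beta(w)\quad\text{for every }\beta\ge0.$$

Put $\Theta_n=S_nF-D(S_n\rho)-S_n1_E$. By (2), $q(x|_n)e^{-N(x|_n)}/J_n\ge e^{\Theta_n}$. Let $r_k\ge k$ be the $k$-th return time to $G$, and let $m_G=m(\cdot\mid G)$. Then
$$\sum_{W(G,K)}qe^{-N}\ge\sum_{n\ge K}\int_{G\cap\theta^{-n}G}e^{\Theta_n}\,d\tilde m\ge\frac12\sum_{k\ge K}\int e^{\Theta_{r_k}}\,dm_G.$$

Kac's formula says that $\int S_{r_k}\varphi\,dm_G=\frac k{m(G)}\int_{\tilde G}\varphi\,dm$. Applying it to $F$, $\rho$ and $1_E$, and using concavity and monotonicity of $D$, we get
$$\int\Theta_{r_k}\,dm_G\ge-D(ck)-2k\,m(E).$$
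Jensen's inequality for the exponential completes the proof. $\square$

The upper bounds below use the counting argument from McMillan's proof of the Kraft inequality.

**Lemma 5.** *If $\int^\infty e^{-D}=\infty$, then every $m\in\mathcal G$ has full support in $X$.*

*Proof.* Suppose $m[v]=0$ for a word $v$ of length $\ell$. Let $G$ be the full-measure set of sequences avoiding $v$. Lemma 4 with $E=\varnothing$ gives $\sum_{W(G,1)}q=\infty$.

Take a finite set $V\subset W(G,1)$, with word lengths at most $M$, and form the words $z=vw_1vw_2\cdots vw_j$ with $w_i\in V$. Every occurrence of $v$ in $z$ overlaps a displayed copy, so there are at most $2j\ell$ occurrences. Hence each $z$ arises from at most $2^{2j\ell}$ tuples. By (2) and Lemma 1,
$$\Big(q(v)\sum_Vq\Big)^j\le2^{2j\ell}\,j(M+\ell).$$
Letting $j\to\infty$ gives $\sum_Vq\le4^\ell/q(v)$ for every $V$, a contradiction. $\square$

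We next need a way to recognise the places where two phases have been glued. Let $f:X\to[-1,1]$ be measurable. Define $s_x:\mathbb Z\to\mathbb R$ by $s_x(0)=0$ and $s_x(i+1)-s_x(i)=f(\theta^ix)$. Fix $\delta\in(0,1)$ and integers $K\ge R\ge2$. Say that $x$ has

* a *peak* at $0$ if $s_x(i)\le-\delta|i|$ for all $R\le|i|\le K$;
* a *valley* at $0$ if $s_x(i)\ge\delta|i|$ for all $R\le|i|\le K$.

Let $E_K$ be the set of sequences with a peak or a valley at $0$. Say that $x$ has a *turn* at $i$ if $\theta^ix\in E_K$.

**Lemma 6.** *Any $K$ consecutive integers contain at most $2R$ turns of $x$. Moreover, for every invariant probability measure $m$,*
$$\sum_{j:\,2^j\ge R}2^j\,m(E_{2^j})<\infty.$$

*Proof.* Two peaks cannot be at a distance in $[R,K]$, since $s_x$ would be strictly larger at each than at the other. The same holds for valleys. This proves the first assertion.

Put $A_K=S_Kf/K$ and $B_K=A_K-A_K\circ\theta^{-K}$. The parallelogram law in $L^2(m)$ gives
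$$\|B_K\|_2^2=4\big(\|A_K\|_2^2-\|A_{2K}\|_2^2\big),$$
so $\sum_j\|B_{2^j}\|_2^2\le4$.

We have $B_K(x)=(s_x(K)+s_x(-K))/K$, so $|B_K|\ge2\delta$ on $E_K$. Also $|B_K\circ\theta-B_K|\le4/K$. Hence $|B_K|\ge\delta$ on $\theta^iE_K$ for $0\le i\le\delta K/4$. By the first assertion, each point lies in at most $2R$ of these sets. Therefore
$$\frac{\delta K}4\,m(E_K)\le2R\,m\{|B_K|\ge\delta\}\le\frac{2R}{\delta^2}\|B_K\|_2^2.$$
Now sum over $K=2^j$. $\square$

**Proposition 7.** *Under (Log), $\mathcal G$ has at most one element, and that element is ergodic.*

*Proof.* Since $\mathcal G$ is convex, it suffices to show that every $m\in\mathcal G$ is ergodic. Suppose that $m$ is not.

*Step 1: two phases.* Some cylinder $[v]$, of length $\ell$ say, has a Birkhoff frequency that is not almost everywhere constant. So we can choose $\gamma,\delta\in(0,1)$ such that the Birkhoff limit $f^*$ of $f=1_{[v]}-\gamma$ satisfies $m\{\pm f^*>2\delta\}>0$ for both signs. Let $m_\pm\in\mathcal G$ be $m$ conditioned on these two invariant sets.

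Almost surely $s_x(i)/i\to f^*(x)$ as $i\to\pm\infty$. Fix an integer $R\ge\ell/\delta$ so large that the sets
$$G_\pm=\{x:\ \pm s_x(i)/i\ge2\delta\text{ for all }|i|\ge R\}$$
satisfy $m_\pm(G_\pm)\ge\frac12$.

Let $K\ge R$. Whether $x$ has a turn at $i$ depends only on the coordinates in $[i-K,i+2K)$. So we may define $N(x|_n)$ to be the number of turns of $x$ in $[K,n-2K)$. Then $N(x|_n)\le S_n1_{E_K}(x)$. Put
$$\Lambda_\pm(K)=\sum_{w\in W(G_\pm,K)}q(w)e^{-N(w)}.$$

*Step 2: an upper bound independent of $K$.* We claim that
$$\Lambda_+(K)\Lambda_-(K)\le e^{12R}. \tag{6}$$
Take finite sets $V_\pm\subset W(G_\pm,K)$, with word lengths at most $M$. Form $z=w_1\cdots w_{2j}$, with factors taken alternately from $V_+$ and $V_-$. Let $C(z)$ be the set of turns of $z^\infty$ in $[0,|z|)$. It depends only on $z$.

The starting position of every factor belongs to $C(z)$. To see this, let $y$ be $z^\infty$ shifted so that this position is $0$. Suppose the factor to the left is in $V_+$ and the factor to the right is in $V_-$. Then $y$ agrees on $[-K,0)$ with a point of $G_+$, and on $[0,K)$ with a point of $G_-$. On each side, fewer than $\ell$ of the $K$ values of $f$ differ from those of that point, each by at most 1. Thus
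$$s_y(i)\le-2\delta|i|+\ell\le-\delta|i|\qquad(R\le|i|\le K),$$
and $y$ has a peak at $0$. The opposite order gives a valley.

It follows that $z$ arises from at most $2^{|C(z)|}$ tuples. In each factor, the positions not examined by $N$ are covered by three intervals of length $K$. So Lemma 6 gives $|C(z)|\le\sum_i(N(w_i)+6R)$. Using (2) and Lemma 1,
$$\Big(e^{-12R}\sum_{V_+}qe^{-N}\sum_{V_-}qe^{-N}\Big)^j\le\sum_{(w_1,\dots,w_{2j})}q(z)e^{-|C(z)|}\le\sum_{1\le|z|\le2jM}q(z)\le2jM.$$
Let $j\to\infty$, and then let $V_\pm$ increase to $W(G_\pm,K)$. This proves (6).

*Step 3: a lower bound.* Apply Lemma 6 to $\frac12(m_++m_-)$. Since $\sum1/j=\infty$, there are arbitrarily large $K=2^j$ for which both $m_+(E_K)$ and $m_-(E_K)$ are at most $1/(K\log K)$. For these $K$, Lemma 4 with $c=2\max_\pm\int\rho\,dm_\pm$ gives
$$\Lambda_\pm(K)\ge\frac{e^{-4}}2\sum_{K\le k\le2K\log K}e^{-D(ck)}\ge\frac{e^{-4}}{2c}\int_{cK}^{2cK\log K}e^{-D(t)}\,dt.$$
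For large $K$ we have $2\log K\ge\log(cK)$, so the right side tends to infinity by (Log). This contradicts (6). $\square$

**Proof of Theorem 1.** Any equilibrium state $\mu$ charges some section $U'$. By Lemmas 3 and 5, $\mu(\cdot\mid Y_{U'})$ corresponds to a fully supported measure on the induced full shift. By transitivity, every admissible word of $\Sigma$ occurs in some concatenation of first-return words. So $\mu$ has full support, and it charges every section.

Now fix a section $U$. If $\mu(Y_U)<1$, then conditioning on $Y\setminus Y_U$ gives an equilibrium state that does not charge $U$, which we have just excluded. So every equilibrium state is carried by $Y_U$. Lemma 3 and Proposition 7 give uniqueness and ergodicity. $\square$

**Remark.** Theorem 1 also holds if (Log) is replaced by $\limsup_{t\to\infty}te^{-D(t)}=\infty$, which, like Pavlov's hypothesis, concerns only a subsequence. This condition still implies $\int^\infty e^{-D}=\infty$. In Step 3, the first part of Lemma 6 gives $m_\pm(E_K)\le2R/K$ for every $K\geq R$. Summing over $K\le k<2K$ then yields $\Lambda_\pm(K)\ge\frac12e^{-8R}Ke^{-D(2cK)}$, which is unbounded.

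## 4. Existence

In this section we assume the hypotheses of Theorem 2. Let $D_\tau$ be a distortion bound for $\tau$ at $a$. By (2) and Lemma 1, $Z_n(L)\le e^{D(Ln)}<\infty$ for finite $L$.

**Lemma 8.**

*(i) If $\mathcal G\ne\varnothing$, then $\liminf_n\frac1n\log Z_n(L)\ge0$ for all large $L$.*

*(ii) Let $L<\infty$, and suppose that $\liminf\frac1n\log Z_n(L)\ge0$ along some sequence of $n$. Along that sequence the measures $m_{n,L}$ are tight. Every limit point $m$ lies in $\mathcal G$ and satisfies $\kappa_k(m)\le D(kL)$ for all $k$.*

*In particular, (Rec) holds if and only if $\mathcal G\ne\varnothing$.*

*Proof.* (i) Take $m\in\mathcal G$ and $L_0=2\int\rho\,dm$. The set of words $B=\{x|_n:S_n\rho(x)\le L_0n\}$ has $m$-probability at least $\frac12$. For $w\in B$, concavity gives
$$T(w)\le L_0n+D_\tau(L_0n)\le(L_0+D_\tau(L_0))\,n.$$
So for $L\ge L_0+D_\tau(L_0)$, inequality (3) gives
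$$\log Z_n(L)\ge\log q(B)\ge-2\kappa_n(m)-2\log2=-o(n).$$

(ii) We adapt Misiurewicz's proof of the variational principle. The measure $m_n=m_{n,L}$ is invariant, and $\int\rho\,dm_n\le L$. Fix $k$ and write $n=jk+r$ with $1\le r\le k$. Cut $w\in\mathcal A^n$ into $j$ blocks of length $k$ and one of length $r$. Let $Q(w)$ be the product of the values of $q$ on these blocks. Applying (4), then (2) on each block, and then concavity of $D$, we get
$$j\,\kappa_k(m_n)\le\sum_wm_n[w]\log\frac{m_n[w]}{Q(w)}\le-\log Z_n(L)+(j+1)D(kL).$$
Thus $\limsup\kappa_k(m_n)\le D(kL)$ along the sequence.

Take $k=1$ and apply (3) to complements of finite subsets of $\mathcal A$. Since $q$ is summable on $\mathcal A$, the laws of $x_0$ are tight. By stationarity, so are the $m_n$. A limit point $m$ is invariant. By lower semicontinuity, $\int\rho\,dm\le L$ and $\kappa_k(m)\le D(kL)=o(k)$. $\square$

**Proof of Theorem 2.** Part (a) follows from Lemmas 3 and 8, after conditioning on $Y_U$.

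(b) If (Rec) holds, then $\mathcal G$ is a single measure $m_g$, by Lemma 8 and Proposition 7. By Lemma 8, for large $L$ every subsequence of $(m_{n,L})$ has a further subsequence converging to $m_g$. Hence $m_{n,L}\to m_g$. Every equilibrium state is carried by $Y_U$, as shown in the proof of Theorem 1, so Lemmas 3 and 8 give the rest.

(c) Suppose $D$ is constant, and let $z_n=\sum_{\mathcal A^n}q$. By (2),
$$z_n\le Z_n(\infty)\le e^Dz_n,\qquad q(v)q(w)\le q(vw)\le e^{2D}q(v)q(w).$$
So $e^{2D}z_n$ is submultiplicative. If it is less than 1 for some $n$, then $Z_n(\infty)$ decays exponentially, and both (Rec) and (PR) fail.

Otherwise $e^{-2D}\le z_n\le1$ for all $n$, and the first series in (PR) diverges. The displayed inequalities give $m_{n,\infty}[w]\asymp q(w)$ for $n>|w|$, with uniform constants. These measures are therefore tight, and a limit point $m'$ is invariant with $m'[w]\asymp q(w)$. It is ergodic, because $m'([v]\cap\theta^{-n}[w])\asymp m'[v]\,m'[w]$ for $n\ge|v|$.

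The bound $D_\tau$ and the inequality $\inf\rho>0$ give $\rho\asymp T(\alpha)$ on $[\alpha]$, uniformly in $\alpha\in\mathcal A$. So (PR) is equivalent to $\int\rho\,dm'<\infty$.

If this integral is finite, then $m'\in\mathcal G$, since $\kappa_n(m')$ is bounded. Hence (Rec) holds. Conversely, under (Rec), Lemma 8(ii) gives $m\in\mathcal G$ with $\kappa_n(m)\le D$ for all $n$. The $m'$-martingale $m[x|_n]/m'[x|_n]$ is then bounded in $L\log L$. So $m\ll m'$ on the σ-algebra generated by $x_0,x_1,\dots$. Ergodicity of $m'$ gives $m=m'$, and hence $\int\rho\,dm'<\infty$. $\square$

## 5. Proof of Theorem 3

In (a) and (b), every symbol carries a sign. A *run* is a maximal finite string of symbols of one sign. In both examples, the flow time $t(r)\ge\log2$ of a run $r$ depends only on $r$. We will arrange that
$$\sum_re^{-t(r)}\le1. \tag{7}$$

An ergodic measure that sees both signs has as its natural extension a special flow over a stationary sequence of runs, with roof $t(r_0)$. By (7) and Gibbs' inequality, the entropy of this sequence is at most the mean of $t(r_0)$. By Abramov's formula, the measure has entropy at most 1. It therefore suffices to check (7), and to check that each of the two constant-sign subsystems has entropy 1, attained by an ergodic measure.

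**(a)** This is a two-phase version of Hofbauer's example [H]. Use the alphabet $\{\pm\}\times\{0,1\}$. Increase $v_1$ so that $\sum_ne^{-(v_1+\dots+v_n)}\le\frac12$. Let $k(x)\in\{1,2,\dots,\infty\}$ be the length of the initial constant-sign string of $x$, and put
$$\tau(x)=\log2+v_{k(x)},\qquad v_\infty=0.$$
If $x,y$ share their first $n$ symbols, then either $k(x)=k(y)$ or both are at least $n$. So $\operatorname{var}_n\tau\le v_n$.

There are $2^{n+1}$ runs of length $n$, each of duration $n\log2+v_1+\dots+v_n$. This gives (7). Each constant-sign subsystem is the full 2-shift with roof $\log2$, as required.

**(b)** We choose positive integers $N_j,\ell_j$ below. The symbols are $(s,j,i)$, with $s=\pm$, $j\ge1$ and $1\le i\le\ell_j$. The allowed transitions are
$$(s,j,i)\to(s,j,i-1)\quad(i>1),\qquad(s,j,1)\to(s',j',\ell_{j'})\quad(\text{all }s',j').$$
So a sequence is a free concatenation of *blocks*, each with a sign $s$ and a *level* $j$. The first block may be incomplete.

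Call a block of level $j$ *penalised* if it is followed by fewer than $N_j$ blocks, all of its own sign and of level less than $j$, and then by a block of the opposite sign. This is decided by the $M_j=1+N_j\max_{k<j}\ell_k$ symbols following the block, where $M_1=1$. On the cylinder $[(s,j,i)]$ put
$$\tau=\frac{j\log2}{\ell_j}+v_{i+M_j}\cdot1_{\{\text{the current block is penalised}\}}.$$
On this cylinder $\tau$ depends only on the first $i+M_j$ symbols, and it oscillates by at most $v_{i+M_j}$. Hence $\operatorname{var}_n\tau\le v_n$ for all $n$.

A complete block of level $j$ has duration $j\log2$, plus $c_j=\sum_{i=1}^{\ell_j}v_{i+M_j}$ if it is penalised. In particular $\sum_i\tau(\sigma^ix)=\infty$ for every $x$.

Let $p_j=1-2^{-j}$. Choose $N_j$ with $p_j^{N_j}\le4^{-j-1}$. Since $\sum v_n=\infty$, we can then choose $\ell_1,\ell_2,\dots$ successively so that $e^{-c_j}\le4^{-j-1}$. Taking $\ell_2$ coprime to $\ell_1$ makes the shift mixing.

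Consider a run with maximal level $j$, and its last block of that level. Suppose that $b$ blocks of the run precede this block and $b'$ follow it. The block is penalised if $b'<N_j$. Since $\sum_{k\le j}2^{-k}=p_j$,
$$\sum_re^{-t(r)}\le2\sum_j\sum_{b,b'\ge0}2^{-j}p_j^{\,b+b'}\big(e^{-c_j}+1_{\{b'\ge N_j\}}\big)=2\sum_j2^j\big(e^{-c_j}+p_j^{N_j}\big)\le1.$$
This is (7).

On a constant-sign subsystem no block is penalised. It is the suspension of the full shift on levels with roof $j\log2$. By Gibbs' inequality its entropy is 1, attained by the Bernoulli measure with weights $2^{-j}$.

**(c)** Use the graph with edges $0\to j\to0$ for $j\ge1$. Let $\tau=1$ on $[0]$ and $\tau=j$ on $[j]$. Take $U=[0]$, so that $\mathcal A$ is identified with $\{1,2,\dots\}$ and $T(j)=j+1$. Let $(p_j)$ be the probability vector proportional to $j^{-2-\varepsilon}$, and let $t_j=1/(2j^2)$. Define the stochastic matrix
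$$M(i,j)=(1-t_i)p_j+t_i\delta_{ij}.$$
Using a bump function on each fibre, choose a continuous $g\le0$ with $\Delta_g=0$ on $[0]$ and $\Delta_g=\log M(i,j)$ on $[j\,0\,i]$.

Every invariant $m$ on $X$ with $\int\rho\,dm<\infty$ has $H_m(x_0)<\infty$, and satisfies
$$h(m)\le H_m(x_0\mid x_1)\le-\int\log M(x_1,x_0)\,dm.$$
Equality holds for the stationary Markov chain with matrix $M$, read from right to left. Its stationary vector is proportional to $p_j/(1-t_j)$, so it integrates $\rho$ and $\log M(x_1,x_0)$. Thus $P=0$, and an equilibrium state exists.

The roof has zero distortion, and so does $\psi$ on loops at any $j\ge1$. On a loop at $0$, only the value of $\psi$ at the last nonzero symbol $j$ is undetermined. It varies by at most
$$\log\frac{p_j+t_j}{p_j/2}\le\varepsilon\log j+C,$$
and the loop has duration at least $j$. So $D(t)=\varepsilon\log(1+t)+C$ is a distortion bound. However,
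$$\sum_jT(j)e^{I(j)}=\sum_j(j+1)M(j,j)\ge\sum_j\frac1{2j}=\infty,$$
so (PR) fails. $\square$
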